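\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Seams, twists and convexity of length functions\\ on Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that geodesic length functions are convex in the standard Fenchel-Nielsen coordinates of any finite area hyperbolic surface. We also characterize, by finitely many explicit conditions, all normalizations of the twists for which this remains true.
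\end{abstract}

\section{Introduction}
Fix an oriented hyperbolic surface $X$, complete and of finite area, together with a pants decomposition $\cP=\{\alpha_1,\dots,\alpha_N\}$, where $N\ge1$. By a \emph{curve} we mean a closed curve in $X$, not necessarily simple, which is homotopic neither to a point nor into a cusp. Each curve $\gamma$ has a length function $\ell_\gamma$ on the Teichm\"uller space $\cT(X)$. We abbreviate $\ell_{\alpha_i}$ to $\ell_i$, and write $i(\cdot,\cdot)$ for the geometric intersection number.

In this paper we determine which Fenchel-Nielsen coordinates make all length functions convex. The \emph{standard} coordinates
$$\Phi_0=(\ell,t):\cT(X)\xrightarrow{\sim}\R_+^N\times\R^N$$
are those in which the twist $t_i$ is the signed distance along $\alpha_i$ between the feet of seams of the adjacent pairs of pants. Any other continuous choice of the locus where the twists vanish leads to coordinates
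$$\Phi_f=(\ell,\,t-f(\ell)),\qquad f:\R_+^N\to\R^N\ \text{continuous}.$$
Call $f$ \emph{admissible} if $\ell_\gamma\circ\Phi_f^{-1}$ is convex for every curve $\gamma$.

Bestvina, Bromberg, Fujiwara and Souto \cite{BBFS} proved that an admissible $f$ exists, and that in their coordinates $\ell_\gamma$ is strictly convex when $\gamma$ crosses every $\alpha_i$. Their twists are read off from ideal triangles spiralling about $\cP$, and in general they differ from the standard ones by non-linear functions of the lengths. Our first result is that the standard coordinates themselves work, with room to spare.

\begin{theorem}\label{thm:standard}
For every curve $\gamma$ the function
\begin{equation}\label{eq:strong}
\ell_\gamma+2\sum_{i=1}^N i(\gamma,\alpha_i)\log\sinh\frac{\ell_i}{2}
\end{equation}
is convex in the standard Fenchel-Nielsen coordinates. In particular $\ell_\gamma$ is convex in these coordinates. It is strictly convex if and only if $\gamma$ crosses every component of $\cP$. The coefficient $2$ cannot be increased in any non-zero term of the sum.
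\end{theorem}

Next we find all admissible $f$. In section \ref{sec:graph} we attach to $\cP$ a finite directed graph with $4N$ vertices, the \emph{crossing graph}. Each cycle $c$ in it carries a vector $n_c\in\Z^N$ and an explicit elementary function $w_c$ on $\R_+^N$.

\begin{theorem}\label{thm:class}
The map $f$ is admissible if and only if $w_c+n_c\cdot f$ is convex for each of the finitely many simple cycles $c$ of the crossing graph. When $f$ is admissible, $\ell_\gamma\circ\Phi_f^{-1}$ is strictly convex if and only if $\gamma$ crosses every component of $\cP$.
\end{theorem}

The admissible maps form an infinite dimensional family, and the standard coordinates sit at its centre.

\begin{cor}\label{cor:set}
The set of admissible maps is convex, and its centres of symmetry are exactly the affine maps. It contains every $f$ for which the $2N$ functions $-2\log\sinh(\ell_i/2)\pm f_i$ are convex. For the once punctured torus, $f$ is admissible if and only if both functions $2\log\coth(\ell/2)\pm f$ are convex. For the four times punctured sphere the same holds with $2\log\coth(\ell/4)\pm f$.
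\end{cor}

In fact one need not assume that the coordinates have anything to do with twisting.

\begin{theorem}\label{thm:rigid}
Let $\Psi$ be a homeomorphism from $\cT(X)$ onto a convex subset of $\R^{2N}$. Suppose that $\ell_\gamma\circ\Psi^{-1}$ is convex for every curve $\gamma$ and affine for $\gamma\in\cP$. Then, up to an affine automorphism of $\R^{2N}$, we have $\Psi=\Phi_f$ for an admissible $f$.
\end{theorem}

Convexity of length functions goes back to Kerckhoff \cite{Ker}, for earthquake paths, and to Wolpert \cite{Wol}, for Weil-Petersson geodesics. The work which followed \cite{BBFS} concerns shearing coordinates. Th\'eret \cite{The} treated measured laminations and the shearing coordinates of an arbitrary maximal lamination of a closed surface. Gendulphe \cite{Gen} computed the Hessian in these coordinates, and Mazzoli and Viaggi \cite{MV} gave proofs by anti de Sitter geometry. Recently Gupta \cite{Gup} extended convexity to Hitchin components in the Bonahon-Dreyer coordinates. Le Guilloux \cite{LeG} computed the general form of length functions in the standard Fenchel-Nielsen coordinates in order to study their asymptotics. To our knowledge, neither convexity in the standard coordinates nor a converse such as the one in Theorem \ref{thm:class} has appeared before. We also obtain a counterpart of Th\'eret's theorem, for all geodesic currents.

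\begin{cor}\label{cor:currents}
Suppose that $X$ is closed and let $\mu$ be a geodesic current. Then $\ell_\mu\circ\Phi_f^{-1}$ is convex for every admissible $f$. In the standard coordinates, \eqref{eq:strong} is convex with $\mu$ in place of $\gamma$, and $\ell_\mu$ is strictly convex if and only if $i(\mu,\alpha_i)>0$ for all $i$.
\end{cor}

To prove these results we write the holonomy of a curve as a product of positive matrices, one for each pair of pants it passes through. The entries are lambda lengths in the sense of Penner \cite{Pen}. Positivity of this kind is familiar in shearing coordinates \cite{FG}, and the passage from log-convex entries to a log-convex spectral radius is due to Kingman \cite{Kin}; the two are combined in \cite{Gup}. What is needed in addition is Proposition \ref{prop:main}. It says that the lambda lengths of the infinitely many arcs in a pair of pants are combinations, with log-convex coefficients, of finitely many of them. For the converse we isolate a single term of the trace by winding a curve many times at each crossing.

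Section \ref{sec:prelim} collects background. In section \ref{sec:graph} we define the crossing graph, state Proposition \ref{prop:main} and apply it to holonomies. The results above are deduced in section \ref{sec:FN}. Section \ref{sec:pants} contains a computation in a pair of pants, which is the base of the inductive proof of Proposition \ref{prop:main} in section \ref{sec:final}.

\section{Seams, horocycles and log-convex functions}\label{sec:prelim}
Cutting a surface in $\cT(X)$ along the geodesics $\alpha_i$ produces pairs of pants. Each has three \emph{cuffs}, which are closed geodesics or cusps. The \emph{half-length} of a cusp is $0$. The geodesic cuffs will be called \emph{sides}, and are oriented so that their pair of pants lies on the left. Thus $\alpha_i$ has two oppositely oriented sides $\sigma$ and $\bar\sigma$, of half-length $x_\sigma=x_{\bar\sigma}=\ell_i/2$.

Two distinct cuffs of a pair of pants are joined by a unique simple geodesic orthogonal to the boundary, their \emph{seam}. If the cuffs have half-lengths $x,y>0$ and the third cuff has half-length $z$, the length $d$ of the seam satisfies
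\begin{equation}\label{eq:hex}
\cosh d=\frac{\cosh z+\cosh x\cosh y}{\sinh x\sinh y}.
\end{equation}
Each side contains the \emph{feet} of two seams, and they cut it into two arcs of equal length.

Select a seam at each of the sides $\sigma,\bar\sigma$ of $\alpha_i$. The standard twist $t_i$ is a continuous function on $\cT(X)$ which, modulo $\ell_i$, is the signed distance from the foot on $\sigma$ to the foot on $\bar\sigma$, measured in the orientation of $\sigma$. Exchanging $\sigma$ and $\bar\sigma$ gives the same distance. Other choices change $t_i$ by an integer multiple of $\ell_i/2$, and the opposite sign convention replaces $t$ by $-t$. Neither affects our statements. See \cite{Bus} for these facts.

Following \cite{Pen}, identify horocycles in the upper half-plane $\HH$ with non-zero vectors of $\R^2$ up to sign. The identification is $\mathrm{SL}_2\R$-equivariant, and $(1,0)$ is the horizontal line at height $1$. The horocycle $(a,b)$ is centred at $a/b$. The \emph{lambda length} of two horocycles is $\lambda(u,v)=|\det(u,v)|$. We use two standard properties.
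\begin{itemize}
\item[(H1)] Let $u,u'$ be the horocycles through a point $p$ of a geodesic which are centred at its two endpoints. Then $\lambda(u,u')=1$. Moving $p$ a distance $s$ towards the centre of $u$ multiplies $u$ by $e^{s/2}$ and $u'$ by $e^{-s/2}$.
\item[(H2)] If the centres of $u,u_0,v,u_1$ are distinct and in this cyclic order, then the Ptolemy relation holds:
$$\lambda(u,v)\lambda(u_0,u_1)=\lambda(u,u_1)\lambda(u_0,v)+\lambda(u,u_0)\lambda(u_1,v).$$
\end{itemize}

A positive function is \emph{log-convex} if its logarithm is convex. Products and positive powers of log-convex functions are log-convex. H\"older's inequality and its equality case give the following.

\begin{lemma}\label{lem:sum}
A finite sum $F=\sum F_j$ of log-convex functions is log-convex. If $\log F$ is affine on a segment, then each $F_j/F$ is constant on that segment.\qed
\end{lemma}

We need a variant of Kingman's theorem \cite{Kin} with an equality case. Let $\rho$ denote the spectral radius.

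\begin{lemma}\label{lem:kingman}
Let $M$ be a $2\times2$ matrix of positive functions on a convex set. If $M_{11}$, $M_{22}$ and $M_{12}M_{21}$ are log-convex, then so is $\rho(M)$. If in addition $\log\rho(M)$ is affine on a segment, then $M_{11}/\rho(M)$ and $M_{22}/\rho(M)$ are constant on it.
\end{lemma}

\begin{proof}
Replacing both off-diagonal entries by $\sqrt{M_{12}M_{21}}$ does not change the characteristic polynomial, and makes the matrix symmetric. Hence $\rho(M)$ is the maximum of
$$F_r=r_1^2M_{11}+2r_1r_2\sqrt{M_{12}M_{21}}+r_2^2M_{22}$$
over unit vectors $r$ with $r_1,r_2>0$, and the maximum is attained at the Perron eigenvector. Each $F_r$ is log-convex, so $\rho(M)$ is too.

Suppose that $\log\rho(M)$ is affine on a segment, and take the vector $r$ which is optimal at the midpoint. The convex function $\log F_r-\log\rho(M)$ is non-positive and vanishes at the midpoint, so it vanishes on the whole segment. Now apply Lemma \ref{lem:sum} to $F_r$.
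\end{proof}

\section{The crossing graph}\label{sec:graph}
In this section we express length functions in terms of a finite list of elementary functions.

\subsection{The graph}
Let $\sigma,\sigma'$ be sides of the same pair of pants, possibly equal, and let $\e,\e'\in\{\pm1\}$. Put $x=x_\sigma$ and let $y,z$ be the half-lengths of the other two cuffs, with $y=x_{\sigma'}$ if $\sigma'\neq\sigma$. Define
\begin{align*}
A_\pm&=\cosh z+\cosh(x\pm y),&
C_\pm&=2\cosh y\cosh z+\cosh x+e^{\pm x}\cosh 2y,\\
B_\pm&=\cosh z+e^{\pm x}\cosh y,&
D_\pm&=2\cosh y\cosh z+\cosh x+e^{\pm x}\cosh 2z.
\end{align*}
To $(\sigma,\e,\sigma',\e')$ we assign one or six functions $q$, according to the following table.
$$
\begin{array}{c|c|c}
 & \e=\e' & \e\neq\e'\\ \hline
\sigma\ne\sigma' & A_+ & A_-\\[2pt]
\sigma=\sigma' & A_+A_- & B_+^2,\ B_-^2,\ C_+^2,\ C_-^2,\ D_+^2,\ D_-^2
\end{array}
$$
When $\sigma=\sigma'$ we fix the order of $y$ and $z$ arbitrarily. The choice is harmless: exchanging them preserves $A_+A_-$, swaps $C_\pm$ with $D_\pm$, and turns $B_\pm$ into $e^{\pm x}B_\mp$. Every $q$ is a sum of exponentials of linear functions with positive coefficients, and so is log-convex.

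The vertices of the \emph{crossing graph} are the $4N$ pairs $(\sigma,\e)$. For each $(\sigma,\e,\sigma',\e')$ as above and each function $q$ assigned to it, there is an edge $a$ from $(\sigma,\e)$ to $(\bar\sigma',\e')$. We write $q_a=q$ and give this edge the \emph{weight}
$$w_a=\log q_a-\log\sinh x_\sigma-\log\sinh x_{\sigma'}.$$
The edge stands for an arc which enters a pair of pants through $\sigma$ and leaves it through $\sigma'$. The signs record how the arc spirals at its two ends.

A \emph{cycle} is a closed directed path, and it is \emph{simple} if it visits no vertex twice. Let $c$ be a cycle with successive vertices $(\sigma_k,\e_k)$, $k\in\Z/m$, where $\sigma_k$ is a side of $\alpha_{i_k}$. With $\mathbf e_1,\dots,\mathbf e_N$ the standard basis of $\Z^N$, set
\begin{equation}\label{eq:wc}
w_c=\sum_{a\in c}w_a=\sum_{a\in c}\log q_a-2\sum_k\log\sinh\frac{\ell_{i_k}}2,
\qquad n_c=\sum_k\e_k\,\mathbf e_{i_k}.
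\end{equation}
The function $w_c$ is convex on $\R_+^N$. Reversing all signs gives a cycle with the same $w_c$ and the opposite $n_c$.

For instance, if $\sigma$ is a side of $\alpha_i$, the edges with $q=A_+A_-$ form simple cycles $(\sigma,\pm1)\to(\bar\sigma,\pm1)\to(\sigma,\pm1)$. We call them $c_i^\pm$. They have a common weight, which we denote by $h_i$, and $n_{c_i^\pm}=\pm2\mathbf e_i$.

\subsection{Marked ends}
Let $\tilde P\subset\HH$ be a lift of one of the pairs of pants $P$. A \emph{marked end} of $\tilde P$ is a horocycle which is centred at an endpoint of a boundary geodesic $\beta$ of $\tilde P$ and passes through the foot on $\beta$ of a lifted seam of $P$. We say that it is \emph{carried} by $\beta$. Its \emph{type} is $(\sigma,\e)$, where $\sigma$ is the side covered by $\beta$, and $\e=1$ exactly when the centre is the forward endpoint of $\beta$.

A marked end is specified by topological data. Hence the lambda length of two marked ends of $\tilde P$ is a function of the three half-lengths of $P$. Write $F\doteq G$ if $\log(F/G)$ is an affine function of the half-lengths. By (H1), moving a marked end to another foot on the same geodesic does not change its lambda lengths up to $\doteq$.

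Let $\cR$ be the class of positive, continuous, log-convex functions on $[0,\infty)^3$, regarded as functions of the three half-lengths. It is closed under sums and products, and under $\doteq$.

\begin{prop}\label{prop:main}
Let $u,v$ be marked ends of $\tilde P$, of types $(\sigma,\e)$ and $(\sigma',\e')$, carried by distinct geodesics. Then $\lambda(u,v)$ is a finite sum of terms $R\,e^{w_a/2}$, where $R\in\cR$ and $a$ is an edge from $(\sigma,\e)$ to $(\bar\sigma',\e')$. Conversely, for each such edge $a$ there are $u,v$ as above with $\lambda(u,v)\doteq e^{w_a/2}$.
\end{prop}

The proof occupies sections \ref{sec:pants} and \ref{sec:final}. Until then we take the proposition for granted.

\subsection{Holonomy}
We first dispose of the curves which do not cross $\cP$.

\begin{lemma}\label{lem:inside}
If $i(\gamma,\alpha_i)=0$ for all $i$, then $\ell_\gamma$ is a convex function of $\ell$ alone.
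\end{lemma}

\begin{proof}
This is clear if $\gamma$ is a power of some $\alpha_i$. Otherwise $\gamma$ is represented by a hyperbolic deck transformation $g$ which preserves some $\tilde P$ and fixes no endpoint of a boundary geodesic of $\tilde P$. Let $v$ be a marked end of $\tilde P$. Proposition \ref{prop:main} shows that $\log\lambda(v,g^rv)$ is a convex function of $\ell$ for $r\ge1$. Since $v$ is not an eigenvector of $g$, the functions $\frac2r\log\lambda(v,g^rv)$ converge to $\ell_\gamma$.
\end{proof}

Now let $\gamma$ cross $\cP$, say $m\ge1$ times, and let $g$ be a deck transformation representing $\gamma$. The axis of $g$ crosses, in order, lifts $\beta_k$ ($k\in\Z$) of components $\alpha_{i_k}$ of $\cP$, and $g\beta_k=\beta_{k+m}$. Let $\tilde P_k$ be the lifted pair of pants between $\beta_k$ and $\beta_{k+1}$, and let $\sigma_k$ be the side through which the axis enters it.

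On each $\beta_k$ choose, $g$-equivariantly, one foot coming from $\tilde P_{k-1}$ and one coming from $\tilde P_k$. Let $u_k^\e$ be the marked end of $\tilde P_{k-1}$ through the first foot with type $(\bar\sigma_k,\e)$. Let $v_k^\e$ be the marked end of $\tilde P_k$ through the second foot with type $(\sigma_k,\e)$. All these data are topological. The signed distance from the second foot to the first, in the orientation of $\sigma_k$, is
$$s_k=t_{i_k}+j_k\,\ell_{i_k}/2$$
for an integer $j_k$, which by continuity is constant on $\cT(X)$. Define positive $2\times2$ matrices by
\begin{equation}\label{eq:Mk}
M_k(\e,\e')=e^{\e s_k/2}\,\lambda(v_k^\e,u_{k+1}^{\e'}),\qquad M=M_0M_1\cdots M_{m-1}.
\end{equation}

\begin{lemma}\label{lem:holonomy}
The eigenvalues of $M$ are $e^{\pm\ell_\gamma/2}$.
\end{lemma}

\begin{proof}
Put the repelling fixed point of $g$ at $\infty$, and represent every marked end by a vector with positive second coordinate. The semicircle $\beta_{k+1}$ lies below $\beta_k$, so $u_{k+1}^{\e'}$ is a positive combination of $u_k^+$ and $u_k^-$. As $\lambda(u_k^+,u_k^-)=1$, Cramer's rule shows that the coefficient of $u_k^\e$ is $\lambda(u_k^{-\e},u_{k+1}^{\e'})$.

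The horocycles $u_k^{-\e}$ and $v_k^\e$ have the same centre, and $u_k^{-\e}=e^{\e s_k/2}v_k^\e$ by (H1). Therefore
$$u_{k+1}^{\e'}=\sum_\e M_k(\e,\e')\,u_k^\e.$$
The lift of $g$ to $\mathrm{SL}_2\R$ with eigenvalues $e^{\pm\ell_\gamma/2}$ is upper triangular with positive diagonal, so it sends $u_0^\e$ to $u_m^\e$. Its matrix in the basis $u_0^+,u_0^-$ is thus $M$.
\end{proof}

For a sequence of signs $\epsilon=(\e_k)_{k\in\Z/m}$ put
$$T_\epsilon=\prod_{k}M_k(\e_k,\e_{k+1}).$$
The two diagonal entries of $M$ are the sums of the $T_\epsilon$ with $\e_0=1$ and with $\e_0=-1$. In particular
\begin{equation}\label{eq:trace}
2\cosh(\ell_\gamma/2)=\sum_\epsilon T_\epsilon.
\end{equation}

\begin{lemma}\label{lem:expand}
Each $T_\epsilon$, and also the product of the two off-diagonal entries of $M$, is a finite sum of terms
$$R(\ell)\exp\tfrac12\big(w_c(\ell)+n_c\cdot t\big),$$
where $c$ is a cycle of the crossing graph and $R$ is log-convex.
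\end{lemma}

\begin{proof}
By Proposition \ref{prop:main}, $M_k(\e,\e')$ is a sum of terms $R(\ell)\exp\frac12(w_a+\e t_{i_k})$, where $R$ is log-convex and $a$ is an edge from $(\sigma_k,\e)$ to $(\sigma_{k+1},\e')$. Multiply out. In $T_\epsilon$ the edges of each term form a cycle of length $m$. In the product of the off-diagonal entries they form a path from $(\sigma_0,1)$ to $(\sigma_0,-1)$ followed by a path back, hence a cycle of length $2m$.
\end{proof}

Conversely, every cycle can be detected by length functions.

\begin{lemma}\label{lem:limit}
For every cycle $c$ there are curves $\gamma_n$ and affine functions $L_n$ on $\R^N$ such that $\ell_{\gamma_n}-L_n(\ell)$ converges to $w_c(\ell)+n_c\cdot t$ pointwise on $\cT(X)$.
\end{lemma}

\begin{proof}
Let $c$ have vertices $(\sigma_k,\e_k)$ and edges $a_k$ for $0\le k<m$, and let $\epsilon=(\e_k)$. By the second half of Proposition \ref{prop:main} there are marked ends $v_k,u_{k+1}$ of a lifted pair of pants $\tilde P_k$, of types $(\sigma_k,\e_k)$ and $(\bar\sigma_{k+1},\e_{k+1})$, with $\lambda(v_k,u_{k+1})\doteq e^{w_{a_k}/2}$.

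Move these configurations one after another by deck transformations, so that $u_k$ and $v_k$ are carried by the same geodesic $\beta_k$, with $\tilde P_{k-1}$ and $\tilde P_k$ on opposite sides of it. Let $\beta_0$ and $\beta_m$ carry $v_0$ and $u_m$. Choose a deck transformation $g$ which takes $\beta_0$ to $\beta_m$ and $\tilde P_0$ to the pair of pants across $\beta_m$ from $\tilde P_{m-1}$. The translates of the $\beta_k$ by powers of $g$ form a $g$-invariant line in the tree dual to the preimage of $\cP$. Hence $g$ is hyperbolic, and these are exactly the lifts crossed by its axis. For the corresponding curve, and with the feet just chosen, $2\log T_\epsilon$ differs from $w_c+n_c\cdot t$ by an affine function of $\ell$.

At each of $\beta_1,\dots,\beta_m$ we are free to move everything that comes afterwards by a deck transformation preserving $\beta_k$. This adds an arbitrary multiple of $\ell_{i_k}$ to $s_k$, and changes nothing else in \eqref{eq:Mk}. Let $\gamma_n$ be the curve obtained by adding $n\e_k\ell_{i_k}$ to $s_k$ for every $k$. By \eqref{eq:trace},
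$$2\cosh(\ell_{\gamma_n}/2)=\sum_{\epsilon'}T_{\epsilon'}\exp\Big(\frac n2\sum_k\e_k\e'_k\,\ell_{i_k}\Big).$$
As $n\to\infty$ the term $\epsilon'=\epsilon$ dominates all others. Hence $\ell_{\gamma_n}-n\sum_k\ell_{i_k}$ converges to $2\log T_\epsilon$.
\end{proof}

\section{Fenchel-Nielsen coordinates}\label{sec:FN}
We can now prove the results of the introduction, beginning with the classification.

\subsection{The admissible twists}
\noindent\textbf{Theorem \ref{thm:class}.} \emph{The map $f$ is admissible if and only if $w_c+n_c\cdot f$ is convex for every simple cycle $c$. When $f$ is admissible, $\ell_\gamma\circ\Phi_f^{-1}$ is strictly convex if and only if $\gamma$ crosses every component of $\cP$.}

\begin{proof}
We work in the coordinates $\Phi_f=(\ell,\tau)$, so that $t=\tau+f(\ell)$. If $f$ is admissible, Lemma \ref{lem:limit} exhibits $w_c+n_c\cdot f+n_c\cdot\tau$ as a pointwise limit of convex functions. Hence $w_c+n_c\cdot f$ is convex.

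Conversely, suppose that $w_c+n_c\cdot f$ is convex for all simple cycles. The edges of any cycle can be partitioned into simple cycles, and $w_c$ and $n_c$ are additive, so the same holds for all cycles. Every term in Lemma \ref{lem:expand} is then log-convex in $(\ell,\tau)$. By Lemmas \ref{lem:sum}, \ref{lem:kingman} and \ref{lem:holonomy}, $\ell_\gamma=2\log\rho(M)$ is convex whenever $\gamma$ crosses $\cP$. The other curves are covered by Lemma \ref{lem:inside}.

We turn to strict convexity. If $\gamma$ does not cross $\alpha_i$, then $\ell_\gamma$ does not depend on $\tau_i$. Suppose that $\gamma$ crosses every $\alpha_i$ and that $\ell_\gamma$ is affine on a segment. Lemma \ref{lem:kingman}, followed by Lemma \ref{lem:sum} for the diagonal entries, shows that every $T_\epsilon/\rho(M)$ is constant on the segment. In particular $\log(T_\epsilon T_{-\epsilon})$ is affine there. The twists cancel in this product, and Proposition \ref{prop:main} gives
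$$\log(T_\epsilon T_{-\epsilon})=(\text{a convex function of }\ell)-2\sum_k\log\sinh\frac{\ell_{i_k}}2.$$
Since $-\log\sinh$ is strictly convex and every $i$ occurs among the $i_k$, the vector $\ell$ is constant on the segment.

Finally, let $\epsilon$ and $\epsilon'$ differ only in the $k$-th place. The constant $T_\epsilon/T_{\epsilon'}$ equals $e^{\pm t_{i_k}}$ times a function of $\ell$. So $t$ is constant too, and the segment is a point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:set}]
By Theorem \ref{thm:class} the admissible maps form a convex set, invariant under adding affine maps. It contains $0$ because the $w_c$ are convex. Reversing all signs in the cycles shows that it is invariant under $f\mapsto-f$. So every affine map is a centre of symmetry.

If $f$ is any centre, the set is invariant under translation by $2f$, and so contains $2rf$ for all $r\in\mathbb N$. The cycles $c_i^\pm$ show that $h_i\pm4rf_i$ is convex. Dividing by $r$ and letting $r\to\infty$, we see that $f_i$ is affine.

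The sufficient condition follows from \eqref{eq:wc}, which gives
$$w_c+n_c\cdot f=\sum_{a\in c}\log q_a+\sum_k\Big(-2\log\sinh\frac{\ell_{i_k}}2+\e_kf_{i_k}\Big).$$

Now let $N=1$. Substitute $(x,y,z)=(\ell/2,\ell/2,0)$ for the torus and $(\ell/2,0,0)$ for the sphere. Up to additive constants, all edges with $\e=\e'$ then have the same weight $w$, equal to $2\log\coth(\ell/2)$ and $2\log\coth(\ell/4)$ respectively. The cycles $c_1^\pm$ show that convexity of $w\pm f$ is necessary. It is sufficient because $w_c+n_cf$ is the sum of $w_a+\frac12(\e+\e')f$ over the edges of $c$, and every $w_a$ is convex.
\end{proof}

\subsection{The standard twists}
\begin{proof}[Proof of Theorem \ref{thm:standard}]
Since $f=0$ is admissible, the claims about $\ell_\gamma$ itself are contained in Theorem \ref{thm:class}. Let $F$ be the function \eqref{eq:strong}. By Lemma \ref{lem:inside} we may assume that $\gamma$ crosses $\cP$.

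Multiply each $M_k$ by $(\sinh x_{\sigma_k}\sinh x_{\sigma_{k+1}})^{1/2}$. The product of the new matrices has spectral radius $e^{F/2}$. By Proposition \ref{prop:main} their entries are sums of terms $e^{\e s_k/2}R\sqrt{q_a}$ with $R\in\cR$. These are log-convex in $(\ell,t)$, so $F$ is convex by Lemma \ref{lem:kingman}.

The new entries also extend continuously to $\ell_i=0$. Hence $F$ stays bounded above as $\ell_i\to0$ with the other coordinates fixed. For $\kappa>0$ the function $F+\kappa\log\sinh(\ell_i/2)$ then tends to $-\infty$ at the end of a bounded segment, so it is not convex.
\end{proof}

\subsection{There are no other coordinates}
\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Regard functions on $\cT(X)$ as functions on the image $U$ of $\Psi$. The map $\ell$ is affine on $U$ and has image $\R_+^N$. After an affine change of $\Psi$ we may therefore assume that $\Psi=(\ell,u)$ with $u\in\R^N$. Lemma \ref{lem:limit}, applied to the cycles $c_i^\pm$, shows that the functions
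\begin{equation}\label{eq:hi}
h_i(\ell)\pm2t_i
\end{equation}
are convex on $U$. So $t$ is affine on each convex slice $U_\ell=\{u:(\ell,u)\in U\}$. It also maps $U_\ell$ onto $\R^N$. This forces $U_\ell=\R^N$ and
$$t=G(\ell)u+f(\ell),$$
with $G(\ell)$ an invertible matrix and $f$ continuous.

In \eqref{eq:hi} replace $u$ by $ru$, divide by $r$ and let $r\to\infty$. We find that each component of $G(\ell)u$ is both convex and concave in $(\ell,u)$, hence affine. An affine map which vanishes on $\{u=0\}$ does not depend on $\ell$, so $G$ is constant. Thus $\Phi_f=(\ell,Gu)$ is a linear image of $\Psi$, and $f$ is admissible by hypothesis.
\end{proof}

\subsection{Geodesic currents}
Let $X$ be closed. We use three known facts. Positive multiples of curves are dense in the space of currents \cite{Bon}. The length at a given point of $\cT(X)$ and the intersection number with $\alpha_i$ are continuous in the current \cite{Bon}. The function $\ell_\mu$ is real analytic on $\cT(X)$ for every current $\mu$; see \cite{BT} and \cite[section 4]{BCS}.

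\begin{proof}[Proof of Corollary \ref{cor:currents}]
Both convexity claims pass from curves to currents by density. By \eqref{eq:Mk}, changing $t_i$ by $s$ changes $\ell_\gamma$ by at most $|s|\,i(\gamma,\alpha_i)$. Hence $\ell_\mu$ is independent of $t_i$ if $i(\mu,\alpha_i)=0$.

Suppose that all $i(\mu,\alpha_i)$ are positive and that $\ell_\mu$ is affine on a non-trivial segment. Since \eqref{eq:strong} is convex for $\mu$, the vector $\ell$ is constant on the segment. By analyticity $\ell_\mu$ is then affine on a whole line $s\mapsto(\ell,t+s\xi)$ with $\xi\ne0$.

Given a curve $\gamma$ crossing $\cP$, choose $\epsilon$ with $\e_k\xi_{i_k}=|\xi_{i_k}|$. By (H1), the product
$$\lambda(v_k^\e,u_{k+1}^{\e'})\,\lambda(v_k^{-\e},u_{k+1}^{-\e'})$$
is unchanged if we slide the two marked points to the common perpendicular of $\beta_k$ and $\beta_{k+1}$. It therefore equals $\cosh^2(d/2)$ or $\sinh^2(d/2)$, where $d$ is the distance between these geodesics. Now $d$ has a positive lower bound depending only on $\ell$, and $e^{\ell_\gamma/2}=\rho(M)$ is at least $T_\epsilon$ and at least $T_{-\epsilon}$. Using the first bound at $t+s\xi$ and the second at $t-s\xi$, we get
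$$\ell_\gamma(\ell,t+s\xi)+\ell_\gamma(\ell,t-s\xi)\ \ge\ \sum_i\big(2s|\xi_i|-K\big)\,i(\gamma,\alpha_i)$$
with $K$ independent of $\gamma$ and $s$. This also holds, trivially, for curves which do not cross $\cP$, and so it holds for $\mu$. But then the left side is constant in $s$ while the right side tends to infinity, a contradiction.
\end{proof}

\noindent\textbf{Remark.} Suppose that $X$ has geodesic boundary, and form the crossing graph from the sides of the interior curves $\alpha_i$. The boundary half-lengths occur in the weights only as $y$ or $z$, and Proposition \ref{prop:main} is proved below for independent variables $x,y,z$. So the convexity of \eqref{eq:strong} and the admissibility criterion of Theorem \ref{thm:class} hold with the same proofs, whether the boundary lengths are fixed or are added to the variables $\ell$.

\section{Lambda lengths in a pair of pants}\label{sec:pants}
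From now on $P$ is a single pair of pants, $\sigma$ is a geodesic cuff of half-length $x$, and the other cuffs have half-lengths $y$ and $z$. We treat $x,y,z$ as independent positive variables. This suffices for Proposition \ref{prop:main}, because $\lambda(u,v)$ varies continuously when a cuff over which neither $u$ nor $v$ is carried shrinks to a cusp, and so do the functions in $\cR$.

\subsection{Regions and neighbours}
Let $b$ be the simple geodesic arc which joins $\sigma$ to itself orthogonally. It cuts $P$ into two annuli, each containing one of the other cuffs and the seam from that cuff to $\sigma$. The lifts of $b$ cut $\tilde P$ into \emph{regions}, which are the vertices of a dual tree. The regions meeting a given boundary geodesic of $\tilde P$ span a subtree. For two boundary geodesics let $\delta(\beta,\beta')$ be the distance between their subtrees. Distinct geodesics with $\delta(\beta,\beta')=0$ are \emph{neighbours}; this means that some region meets both.

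Consider a region covering the annulus which contains the cuff of half-length $y$. It meets one lift $\beta_*$ of that cuff, and a sequence $\beta_k=h^k\beta_0$ ($k\in\Z$) of lifts of $\sigma$, where $h$ translates by $2y$ along $\beta_*$. Consecutive $\beta_k$ are joined by lifts of $b$, and each $\beta_k$ is joined to $\beta_*$ by a lifted seam, of length $d$ given by \eqref{eq:hex}. The regions over the other annulus are described in the same way, with $y$ and $z$ exchanged.

\subsection{The computation}
Put $\Lambda=\sqrt{A_+A_-}/\sinh x$. This is $e^{w_a/2}$ for the edge $a$ given by $\sigma=\sigma'$ and $\e=\e'$, and it is symmetric in $y$ and $z$.

\begin{lemma}\label{lem:neighbours}
The first claim of Proposition \ref{prop:main} holds when $u$ and $v$ are carried by neighbours, and the second claim holds. Moreover, $\lambda(u,v)\doteq\Lambda$ if $u$ and $v$ have the same type and are carried by geodesics joined by a lift of $b$.
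\end{lemma}

\begin{proof}
Consider a region as above. Normalize so that $\beta_*$ is the imaginary axis, $h=\operatorname{diag}(e^y,e^{-y})$, and the seam from $\beta_*$ to $\beta_0$ starts at the point $\sqrt{-1}$ and runs to the right along the unit circle. Write $p=\cosh(d/2)$ and $r=\sinh(d/2)$. The matrix $\left(\begin{smallmatrix}p&r\\r&p\end{smallmatrix}\right)$ translates along this seam and takes $\beta_*$ to $\beta_0$. Since $\tilde P$ lies to the right of $\beta_*$ and above $\beta_0$, the forward endpoints of these geodesics are $0$ and $p/r$. Thus, up to a change of feet, the marked ends carried by $\beta_*$ and $\beta_k$ are
$$u_*^+=(0,1),\quad u_*^-=(1,0),\quad u_k^+=(e^{ky}p,\ e^{-ky}r),\quad u_k^-=(e^{ky}r,\ e^{-ky}p),$$
where the superscript is the sign in the type. From \eqref{eq:hex},
$$p^2=\frac{A_+}{2\sinh x\sinh y},\qquad r^2=\frac{A_-}{2\sinh x\sinh y}.$$
For $k\ge1$ let
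$$U_k=\frac{\sinh ky}{\sinh y}=\sum_{j=0}^{k-1}e^{(k-1-2j)y}\in\cR.$$
There are three cases.

\smallskip
\emph{Different cuffs.} We have $\lambda(u_k^\e,u_*^{\e'})\doteq p$ if $\e=\e'$, and $\lambda(u_k^\e,u_*^{\e'})\doteq r$ otherwise. These correspond to the entries $A_+$ and $A_-$ of the table.

\smallskip
\emph{Same cuff, same sign.} By $h$-invariance it suffices to compute, for $k\geq1$,
$$\lambda(u_k^\e,u_0^\e)=2pr\sinh ky=U_k\Lambda.$$
This has the required form. Taking $k=1$ realizes the entry $A_+A_-$ and proves the last claim of the lemma.

\smallskip
\emph{Same cuff, opposite signs.} By symmetry of $\lambda$ and $h$-invariance it suffices to compute, for $k\ge1$,
$$\lambda(u_{\pm k}^+,u_0^-)=\big|e^{\pm ky}p^2-e^{\mp ky}r^2\big|=\big|\cosh d\,\sinh ky\pm\cosh ky\big|=\frac{|Q_k^\pm|}{\sinh x},$$
where, by \eqref{eq:hex},
$$Q_k^\pm=U_k\,(\cosh z+\cosh x\cosh y)\pm\cosh ky\,\sinh x.$$
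We have $Q_1^\pm=B_\pm$ and $Q_2^\pm=C_\pm$, which realizes these entries of the table. For $k\ge3$ we use the identity
\begin{equation}\label{eq:Qk}
Q_k^\pm=\frac{\sinh(k+1)y}{\sinh2y}\,B_\pm+\frac{\sinh(k-1)y}{\sinh2y}\,B_\mp.
\end{equation}
To check it, note that $B_\pm=(\cosh z+\cosh x\cosh y)\pm\cosh y\sinh x$, and that the two coefficients have sum $U_k$ and difference $\cosh ky/\cosh y$. Both coefficients belong to $\cR$. Indeed, for $j\ge2$ the function $\sinh jy/\sinh2y$ is continuous and positive on $[0,\infty)$, and
$$\frac{d^2}{dy^2}\log\frac{\sinh jy}{\sinh 2y}=\frac{4}{\sinh^2 2y}-\frac{j^2}{\sinh^2 jy}\ge0$$
because $(\sinh s)/s$ is increasing for $s>0$. So $Q_k^\pm/\sinh x$ has the required form for every $k$.

\smallskip
The regions over the other annulus give the same formulas with $y$ and $z$ exchanged. This replaces $C_\pm$ by $D_\pm$ and $B_\pm$ by $e^{\pm x}B_\mp$. All pairs of neighbours have now been treated, and all entries of the table have been realized.
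\end{proof}

\noindent\textbf{Remark.} For $k=2$ the second coefficient in \eqref{eq:Qk} is $1/(2\cosh y)$, which is not log-convex. This is why the arcs winding twice around a cuff have their own entries in the table.

\section{Proof of Proposition \ref{prop:main}}\label{sec:final}
By Lemma \ref{lem:neighbours}, only the following assertion remains to be proved.

\medskip
\noindent\emph{Let $u,v$ be marked ends of $\tilde P$, of types $(\sigma,\e)$ and $(\sigma',\e')$, carried by distinct geodesics $\beta$ and $\beta'$. Then $\lambda(u,v)$ is a finite sum of terms $R\,e^{w_a/2}$, where $R\in\cR$ and $a$ is an edge from $(\sigma,\e)$ to $(\bar\sigma',\e')$.}
\medskip

When $u$ and $v$ have the same type the table has a single entry, and the assertion says that $\lambda(u,v)/\Lambda\in\cR$.

We fix $(\sigma,\e)$ and argue by induction on $\delta(\beta,\beta')$, for all types of $v$ at once. The case $\delta(\beta,\beta')=0$ is Lemma \ref{lem:neighbours}. Suppose that $\delta(\beta,\beta')>0$. In the tree of regions take the shortest path from the subtree of $\beta'$ to the subtree of $\beta$, and let $\Omega$ and $\Omega'$ be its first two vertices. Then $\Omega$ meets $\beta'$ but not $\beta$, and $\Omega'$ does not meet $\beta'$.

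These two regions are adjacent along a lift $\tilde b$ of $b$, which joins two lifts $\beta_0,\beta_1$ of $\sigma$. Each $\beta_j$ meets both $\Omega$ and $\Omega'$. It is therefore different from $\beta$ and from $\beta'$, it is a neighbour of $\beta'$, and it satisfies
$$\delta(\beta,\beta_j)<\delta(\beta,\beta').$$

Let $u_j$ be a marked end of type $(\sigma,\e)$ carried by $\beta_j$. The arc $\tilde b$ separates $\beta$ from $\beta'$ in $\tilde P$, so the centres of $u,u_0,v,u_1$ occur in this cyclic order. By the Ptolemy relation (H2),
$$\lambda(u,v)=\frac{\lambda(u,u_1)}{\lambda(u_0,u_1)}\,\lambda(u_0,v)+\frac{\lambda(u,u_0)}{\lambda(u_0,u_1)}\,\lambda(u_1,v).$$
The marked ends $u,u_0,u_1$ all have the same type. By induction $\lambda(u,u_j)/\Lambda\in\cR$, and $\lambda(u_0,u_1)\doteq\Lambda$ by Lemma \ref{lem:neighbours}. Hence both fractions belong to $\cR$.

Finally, $u_j$ and $v$ are carried by neighbours and have types $(\sigma,\e)$ and $(\sigma',\e')$. By Lemma \ref{lem:neighbours}, $\lambda(u_0,v)$ and $\lambda(u_1,v)$ have the required form. Since $\cR$ is closed under products, so does $\lambda(u,v)$.\qed

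\end{document}
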